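\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\hw}{\widehat w}
\newcommand{\hW}{\widehat W}
\newcommand{\hV}{\widehat{\V}}
\newcommand{\ee}{\mathbf e}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Ad}{\operatorname{Ad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Perfect representations and regular numbers]
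{Perfect representations of double affine Hecke algebras
and regular numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\small\tableofcontents}

We classify the perfect representations of the simply-laced double
affine Hecke algebras (DAHA) at roots of unity. Let $q$ have order $N$
and let $t=q^k$. The only candidate is the quotient $\V'$ of the
polynomial representation by its radical, so the problem is to decide
when the modular group acts projectively on $\V'$.

We show that the congruence subgroup $\Gamma(2)$ acts if and only if
$k$ is rational and its denominator is a \emph{regular number} of the
Weyl group in the sense of Springer. If this denominator is odd, then
the whole modular group acts, for every $N$. If it is even, there is
one further obstruction, a sign, and we compute it in all cases. The
sign depends on the position of $k/N$ among the fractions whose
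denominators are the degrees of the Weyl group. For instance, for
$E_8$ and $k=-1/2$ a perfect representation exists for every $N$
except $N=8$.

\medskip
{\bf Earlier results.}
Perfect representations generalize the Verlinde algebras. The first
examples, for positive integral $k$, come from \cite{Ki,C1}. The
classification problem was raised in \cite{C2}, where two main series
of semisimple modules were described. Cherednik and Ostrik \cite{CO}
solved it for $A_1$, and their list contains a non-semisimple series
$V_{2N+4|k|}$. Our starting point is \cite{C3}. There Cherednik drops
semisimplicity and proves that a finite dimensional $\V'$ is
irreducible and perfect once the radical is $\tau_-$-invariant. He
leaves open the question of when this holds at roots of unity.

For generic $q$ the corresponding question is when $\V'$ is finite
dimensional. In the rational degeneration, Varagnolo and Vasserot
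\cite{VV} proved that this happens exactly for negative $k$ whose
denominator is an \emph{elliptic} regular number; see also \cite{E}.
Our theorem is the counterpart at roots of unity, where the
non-elliptic regular numbers appear as well.

\medskip
{\bf The method.}
We adjoin the Gaussian to the polynomial representation as an
independent variable. The spectrum of the resulting extension of $\V'$
is read from the fixed points of an automorphism of a generic affine
Springer fiber. The Gaussian may be multivalued on the spectrum of
$\V'$, and its ambiguity is a topological invariant of loops in a
regular centralizer.

The link between modular invariance and the existence of a restricted
Gaussian is due to \cite{C2} in the semisimple case. Fixed points on
affine Springer fibers were used for generic $q$ in \cite{V,VV,OY}.
At roots of unity the relevant fibers are generally not homogeneous,
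and this is the source of the exceptions for $E_8$. We also use
Kostant sections for principal gradings, as in \cite{P,RLYG}.

We treat the DAHA of the weight lattice, with primitive fractional
powers of $q$. Root systems with two root lengths are not covered.

\section{Double Hecke algebras}

Let $R\subset\h=\C^n$ be a root system of type $A,D,E$, with
$(\alpha,\alpha)=2$. We write $W,Q,P,\rho,h$ for its Weyl group, root
lattice, weight lattice, half-sum of positive roots and Coxeter
number, and $d_1,\dots,d_n$ for the degrees of $W$. Fix $N\ge1$ and
$k\in\C$, and put
$$
\ee(x)=\exp(2\pi ix),\quad q^x=\ee(x/N),\quad t^{1/2}=q^{k/2},\quad
\xi_0=-k\rho .
$$
Any primitive choice of the fractional powers of $q$ is Galois
conjugate to this one.

The functions $X_b(\xi)=q^{(b,\xi)}$, $b\in P$, span the ring $\V$ of
the torus $\T=\h/NQ$. For an affine root we set
$X_{[\alpha,j]}=q^jX_\alpha$. The group $\hW=W\ltimes P$ acts on $\h$
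by affine maps. It is generated by the simple reflections
$s_0,\dots,s_n$ and the group $\Pi$ of elements of length zero. The
DAHA $\HH$ is generated by the $X_b$, by $\Pi$ and by
$T_0,\dots,T_n$, which act on $\V$ by
\begin{equation}\label{DL}
T_i=t^{1/2}+t^{-1/2}\Delta_i,\qquad
\Delta_i=\frac{tX_{\alpha_i}-1}{X_{\alpha_i}-1}\,(s_i-1).
\end{equation}

We need the following facts from \cite[Sections 2--4]{C3}. The radical
of the duality pairing is
$$
Rad=\{f\in\V\mid (Hf)(\xi_0)=0\ \text{ for all }H\in\HH\}.
$$
The pairing is nondegenerate on $\V'=\V/Rad$ and induces an
anti-involution $\phi$ of $\HH$. No other nonzero quotient of $\V$ has
such a pairing. The automorphism $\tau_+$ of $\HH$ is conjugation by
the Gaussian $\gamma(\xi)=q^{(\xi,\xi)/2}$, and
$\tau_-=\phi\tau_+\phi$. Together they generate the projective
$PSL(2,\Z)$.

A module is \emph{invariant} under an automorphism if it is isomorphic
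to its twist. A nonzero quotient of $\V$ is \emph{perfect} if it is
finite dimensional, has a nondegenerate duality pairing, and is
$\tau_\pm$-invariant. Thus only $\V'$ can be perfect.

\medskip
{\bf Adjoining the Gaussian.}
Let $\hV=\V[\gamma^{\pm1}]$ be the ring of the torus
$\widehat\T=\T\times\C^*$. The group $\hW$ acts on it, with
$b(\gamma)=q^{(b,b)/2}X_b^{-1}\gamma$. So does $\HH$, by \eqref{DL},
and $H(\gamma^lf)=\gamma^l\tau_+^{-l}(H)f$. We denote the image of
$\xi\in\h$ in $\widehat\T$ by $\widehat\xi$. Scalars act on
$\widehat\T$ through the second factor, commuting with $\hW$.

Let $\E_\xi$ be the space of functionals $f\mapsto(Hf)(\widehat\xi\,)$
on $\hV$, for $H\in\HH$. Let $\Sigma_\xi$ be the set of points
$p\in\widehat\T$ such that evaluation at $p$ belongs to $\E_\xi$. We
omit the subscript when $\xi=\xi_0$. The annihilator $\E^\perp$ is an
ideal and a submodule of $\hV$, and $\E^\perp\cap\V=Rad$. Put
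$$
\Xi=\{\gamma(p)/\gamma(p')\mid p,p'\in\Sigma
\text{ have the same image in }\T\}.
$$

\begin{proposition}\label{CRIT}
i) If $\V'$ is $\tau_+^l$-invariant, then $\Xi$ consists of $l$-th
roots of unity.

ii) Conversely, suppose that $\Xi$ consists of $l$-th roots of unity,
that $\dim\E<\infty$, and that $\V'$ is irreducible. Then $\V'$ is
$\tau_\pm^l$-invariant.
\end{proposition}

\begin{proof}
i) An operator on $\V'$ inducing $\tau_+^l$ commutes with the $X_b$.
It is therefore multiplication by some $u\in\V$ invertible in $\V'$,
and we can assume that $u(\xi_0)=\gamma(\xi_0)^l$. The ring map
$\V[\gamma^{\pm l}]\to\V'$ sending $\gamma^l$ to $u$ commutes with
$\HH$ and with evaluation at $\xi_0$. Hence $\gamma^l-u\in\E^\perp$,
and $\gamma^l=u$ on $\Sigma$.

ii) The algebra $\hV/\E^\perp$ is finite dimensional with spectrum
$\Sigma$. In it $\gamma^l=u\gamma_1$, where $u\in\V$ and $\gamma_1$ is
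unipotent. Let $\mathcal A$ be the image of $\HH$ in its
endomorphisms. Since $\gamma^l$ and $u$ normalize $\mathcal A$, so does
the connected group $\{\gamma_1^s\mid s\in\C\}$. This group fixes each
of the finitely many classes of simple $\mathcal A$-modules, and $\V'$
is one of them. So $\V'$ is $\tau_+^l$-invariant. Taking adjoints for
the duality pairing gives the $\tau_-^l$-invariance.
\end{proof}

\section{The classification}

An integer $m\ge1$ is \emph{regular} if some element of $W$ has an
eigenvector outside the root hyperplanes with eigenvalue of order $m$.
By \cite{Sp}, the regular numbers are the divisors of the following
numbers:
$$
\begin{array}{c|c|c|c|c}
A_n&D_n&E_6&E_7&E_8\\ \hline
n,\ n+1&n,\ 2n-2&8,\ 9,\ 12&14,\ 18&20,\ 24,\ 30
\end{array}
$$
For rational $k$ with denominator $m$ (in lowest terms) put $r=k/N$.
If $m$ is regular, put
$$
\varkappa=\min\bigl\{(\lfloor d_ir\rfloor+1)/d_i\ :\ m\mid d_i\bigr\},
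$$
and let $d$ be the denominator of $\varkappa$. We call a rational
number \emph{odd} if its $2$-adic valuation is zero, and \emph{even}
if this valuation is positive.

For $D_n$ and even regular $m$ we need a Newton polygon. Set
$$
(\ell,A)=\begin{cases}
\bigl(2n/m,\ 2\lfloor nr\rfloor+2\bigr)&\text{if } m\mid n,\\
\bigl((2n-2)/m,\ \lfloor(2n-2)r\rfloor+1\bigr)&\text{otherwise.}
\end{cases}
$$
Take the lower convex hull of $(0,0)$, $(\ell,A)$ and the points
$(i,\lfloor imr\rfloor+1)$ for $0<i<\ell$. Cut it into primitive
lattice segments $(\ell_i,A_i)$, and put
$$
B_i=\sum_{j\ne i}\min(\ell_iA_j,\ell_jA_i),\qquad
\delta=\sum_i\bigl(B_i+(\ell_i-1)A_i\bigr).
$$

\begin{maintheorem}\label{MAIN}
i) The module $\V'$ is $\tau_+^2$-invariant if and only if $k$ is
rational and its denominator $m$ is regular. In this case $\V'$ is
finite dimensional and irreducible, and
$\Gamma(2)=\langle\tau_+^2,\tau_-^2\rangle$ acts projectively on it.

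ii) If $m$ is regular and odd, then $\V'$ is perfect. In particular,
this holds for all $k\in\Z$.

iii) If $m$ is regular and even, then $\V'$ fails to be perfect exactly
in the following cases.
\begin{itemize}
\item[$A_n$:] $m\mid n$; or $m\mid n+1$ and
$(\lfloor(n+1)r\rfloor+1)/m$ is odd.

\item[$D_n$:] (a) $m\mid n-1$ and some $B_i$ is odd; or

\noindent (b) $m\nmid n-1$ and the vector $(B_i)$ is congruent
modulo $2$ neither to $0$ nor to $(A_i)$; or

\noindent (c) $m\nmid n-1$, all $A_i$ are even, and
$\delta+\bigl(\frac m2-(-1)^\ell\bigr)A\in4+8\Z$.

\item[$E_6$:] $m=2$ and $d=8$.

\item[$E_7$:] (a) $\varkappa$ is odd; or

\noindent (b) $m=6$ and $12\varkappa\in1+8\Z$; or

\noindent (c) $m=2$ and $10\varkappa\in-1+5\Z$; or

\noindent (d) $m=2$, $d\in\{4,12\}$ and $d\varkappa\in3+8\Z$; or

\noindent (e) $m=2$ and $8\varkappa\in\pm1+16\Z$.

\item[$E_8$:] $m=2$ and
$\varkappa\in\{\frac1{14},\frac5{14},\frac49\}+\frac12\Z$.
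\end{itemize}
\end{maintheorem}

Parts (i) and (ii) are proved in Sections \ref{SNON} and \ref{SREG},
and part (iii) in Section \ref{SSIGN}.

\section{Affine Springer fibers}

Let $G$ be the simply connected group with maximal torus $\T$, let
$\overline G$ be the adjoint group, and let $\g$ be the Lie algebra.
Let $I\subset\overline G(\C(\!(z)\!))$ be the standard Iwahori subgroup
and $\F=\overline G(\C(\!(z)\!))/I$. The root $[\alpha,j]$ corresponds
to $z^j\g_\alpha$, and $b\in P$ is represented by $z^{-b}$. We use
\cite{Ku} for the standard facts on $\F$.

Fix $\xi\in\h$. Let $\theta$ be the composition of conjugation by
$\xi\in\T$ with $z\mapsto qz$. It multiplies the root space of
$\tilde\alpha$ by $X_{\tilde\alpha}(\xi)$. Every $x\in\F^\theta$ has
the form $u\hw I$, where $u\in I$ is a finite product of
$\theta$-fixed root elements. We set
$$
p(x)=\hw^{-1}(\widehat\xi\,)\in\widehat\T .
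$$

The characters $\lambda$ of $\widehat\T$ are affine weights, with
$\gamma^{-1}$ the basic weight of level one and the imaginary root
specialized to $q$. So $\widehat\xi$ lifts $\theta$ to the Kac--Moody
group. On the neutral component of $\F$, the number $\lambda(p(x))$ is
the eigenvalue of $\theta$ on the fiber at $x$ of the line bundle
$\mathcal L_\lambda$. The other components are right translates by
$\Pi$. Hence $p$ is locally constant on $\F^\theta$.

Let $\fn_x$ be the pronilpotent radical of the Iwahori subalgebra of
$x$. Put
$$
\fu_x=\{v\in\fn_x\mid\theta v=t^{-1}v\},\qquad
\F_v=\{x\in\F\mid v\in\fn_x\}.
$$
A \emph{generic} element of $\fu_x$ is one lying outside countably many
hypersurfaces, each involving finitely many coefficients. It can be
chosen convergent, and we always do so.

\begin{theorem}\label{GEO}
i) For any $v\in\fu_I$, the space $\E_\xi$ is spanned by distributions
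of order at most $\dim\F_v$ supported at points of $p(\F_v^\theta)$.

ii) For generic $v\in\fu_I$, one has $\Sigma_\xi=p(\F_v^\theta)$.
More generally, $\Sigma_{\hw^{-1}\xi}=p(\F_v^\theta)$ for generic
$v\in\fu_{\hw I}$.
\end{theorem}

\begin{proof}
Using right translations by $\Pi$, we can restrict ourselves to the
neutral component and to the subalgebra generated by the $X_b$ and the
$\Delta_i$.

For a word $\mathbf i=(i_1,\dots,i_l)$, put $w_a=s_{i_1}\cdots s_{i_a}$
and $\beta_a=w_{a-1}(\alpha_{i_a})$. Let $B$ be the variety of
galleries $(x_0=I,x_1,\dots,x_l)$ of $\theta$-fixed points such that
$x_{a-1}$ and $x_a$ lie on a line of type $i_a$, and
$x_a\ne x_{a-1}$ whenever $X_{\beta_a}(\xi)\ne1$. In the latter case
the line has exactly two fixed points. Otherwise it is pointwise
fixed. So $B$ is a tower of isomorphisms and $\mathbb P^1$-bundles,
and $p(x_a)=p_a:=w_a^{-1}(\widehat\xi\,)$.

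Let $J=\{a\mid tX_{\beta_a}(\xi)=1\}$. Define a distribution supported
at $p_l$ by its values on characters:
\begin{equation}\label{DIST}
D_{\mathbf i}(\lambda)=\lambda(p_l)\int_B
\exp c_1(x_l^*\mathcal L_\lambda)\,
\prod_{a\in J}c_1(x_{a-1}^*\mathcal L_{\alpha_{i_a}}).
\end{equation}
Each of $X_{\alpha_i}-1$ and $tX_{\alpha_i}-1$ is, near $p_l$, either a
unit or a unit times the logarithmic coordinate $\alpha_i$. Passing to
the second fixed point of a line replaces $\mathcal L_\lambda$ by
$\mathcal L_{s_i\lambda}$. Integration along a line gives the divided
difference $\pm\alpha_i^{-1}(s_i-1)$. Therefore
$$
D_{\mathbf i}\circ g\Delta_i\ \in\
\pm D_{(\mathbf i,i)}+D_{\mathbf i}\circ\hV
$$
for some $g\in\hV$ with $g(p_l)\ne0$. Also
$f\Delta_i-\Delta_is_i(f)\in\hV$ for all $f\in\hV$. By induction on
$l$, the spaces $D_{\mathbf i}\circ\hV$ span $\E_\xi$.

i) Let $B(v)\subset B$ consist of the galleries such that $v$ lies in
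$\fn_x$ for every point $x$ of each of the $l$ lines. On the locus
where this holds for the first $a-1$ lines, we have
$v\in\fn_{x_{a-1}}$. There the $\alpha_{i_a}$-component of $v$ is a
section of $x_{a-1}^*\mathcal L_{\alpha_{i_a}}$, and its vanishing is
the condition for the $a$-th line. Comparing eigenvalues of $\theta$
shows that this section is zero for $a\notin J$.

Intersect successively with these pseudo-divisors for $a\in J$
\cite[Chapter 2]{F}. The product in \eqref{DIST} is then represented
by a cycle in $B(v)$. Its direct image under $x_l$ is a cycle in
$\F_v^\theta$, which gives (i).

ii) Given $p\in p(\F_v^\theta)$, choose $\hw$ of minimal length such
that $\hw^{-1}(\widehat\xi\,)=p$ and $\F_v^\theta$ meets the cell
$I\hw I/I$. Let $\mathbf i$ be a reduced word for $\hw$. By
minimality, $x_l$ maps $B(v)$ into this cell. The part of $B$ over the
cell is the affine space of the galleries $(uw_aI)_a$, where $u$ runs
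through the $\theta$-fixed part of the product of the root subgroups of
the $\beta_a$. In this space $B(v)$ is given by the vanishing of the
$\beta_a$-components of $u^{-1}v$ for $a\in J$, that is, by the
condition $u\hw I\in\F_v$.

So $B(v)$ is nonempty, projective and affine, hence finite. For fixed
$u$ the equations are independent linear forms in $v$. By generic
smoothness they are transversal for generic $v$. Thus $D_{\mathbf i}$
is $|B(v)|$ times the evaluation at $p$, and $p\in\Sigma_\xi$. The
opposite inclusion follows from (i). The last claim follows by
conjugating $\theta$ and $v$.
\end{proof}

From now on $\xi=\xi_0$. Suppose that $k$ is irrational. Then $\fu_I$
consists of series in the simple root vectors of $\g$. So $\F_v^\theta$
contains $I$ and $z^{-2N\rho}I$, and $\Xi$ contains
$\ee(2k(\rho,\rho))$. By Proposition \ref{CRIT}, no nonzero power of
$\tau_+$ preserves $\V'$. We may therefore assume that $k$ is
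rational, with denominator $m$.

\section{The principal grading}

Put $\zeta=\ee(-k)$ and $\vartheta=\Ad\zeta^\rho$. Let
$G_0=\overline G^{\vartheta}$, and let $\g_1\subset\g$ be the
$\zeta$-eigenspace of $\vartheta$. With $y=z^N$, the maps
$$
g\mapsto z^{\xi_0}gz^{-\xi_0},\qquad v\mapsto z^k\Ad(z^{\xi_0})v
$$
identify the $\theta$-fixed loops with $G_0(\C(\!(y)\!))$, and the
$t^{-1}$-eigenspace of $\theta$ with $\g_1(\!(y)\!)$. We use these
identifications throughout. Let $K$ be the field of convergent Laurent
series in $y$, with valuation $\val$. Let $\K\subset G_0(K)$ be the
group of the elements that lift to $G(K)$.

Let $g$ be a continuous loop in $G_0$ which is contractible in
$\overline G$, for instance an element of $\K$ restricted to a small
circle. The based loop $g(y)g(y_0)^{-1}$ is homotopic in $G_0^\circ$ to
a cocharacter $\mu\in Q$. We set
$$
\chi(g)=\zeta^{-(\rho,\mu)} .
$$
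This is well defined, since the roots of $G_0$ have heights divisible
by $m$. It is multiplicative, since the components of $G_0$ are
represented by elements $w\in W$ with $w\rho-\rho\in mP$.

\begin{lemma}\label{POS}
One has $p(gx)=\chi(g)^{-1}p(x)$ for $g\in\K$ and $x\in\F^\theta$. If
$p(x)$ and $p(x')$ have the same image in $\T$, then $x'\in\K x$.
\end{lemma}

\begin{proof}
By the Bruhat decomposition, $\K$ is generated by $\K\cap I$ and the
elements $\hw=bw$ such that $\hw\xi_0=\xi_0+N\mu$ with $\mu\in Q$. The
first group preserves $p$, and its elements are contractible loops in
$G_0$. The element $\hw$ becomes the loop $y^{-\mu}w$, so
$$
\chi(\hw)=\ee((\xi_0,\mu))=\gamma(\hw\xi_0)/\gamma(\xi_0).
$$
This gives the formula at the points of $\hW I$. Every component of
$\F^\theta$ contains such a point, so it holds everywhere. The second
claim follows by writing $x=u\hw I$ and $x'=u'\hw'I$.
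\end{proof}

{\bf The Kostant section.}
Let $e$ be the sum of the simple root vectors. The Kostant slice $\cS$
consists of the elements $v(c)=e+\sum c_if_i$, where $f_i$ has height
$1-d_i$. The adjoint quotient $\varphi:\g\to\h/W$ maps it
isomorphically onto $\h/W$ \cite{Ko}, and we use the $c_i$ as
coordinates. Then $\cS\cap\g_1$ is identified with the fixed locus
$(\h/W)^{\mu_m}$ of the $m$-th roots of unity; cf.\ \cite{P}. By
\cite{Sp}, this locus is the image of a maximal $\zeta$-eigenspace
$\fc$ of an element $w_m\in W$. In particular, $\g_1$ contains regular
semisimple elements if and only if $m$ is regular. Put
$$
\fa=\{c\in K^n\mid c_i=0\text{ if }m\nmid d_i,\quad
\val c_i>d_ir\text{ for all }i\}.
$$
The inequalities express topological nilpotence in the variable $z$.
Hence $\varphi$ maps the convergent elements of every $\fu_x$ to $\fa$.
Conversely, $v(c)\in\fu_I$ for $c\in\fa$.

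In type $E$, let $D$ be a non-regular divisor of a degree. We will need
the system $R^0$ of the roots vanishing at a generic point of
$(\h/W)^{\mu_D}$:
\begin{equation}\label{TAB}
\begin{array}{c|c|c|c|c|c}
R&E_6&E_7&E_7&E_8&E_8\\ \hline
D&5&5,10&4,8,12&7,14&9,18\\ \hline
R'&A_4&A_4&D_4&A_6&E_6\\ \hline
R^0&A_1&A_2&3A_1&A_1&A_2
\end{array}
\end{equation}
Here the eigenspace is, up to sign, that of a regular element of order
$5$, $7$ or $9$ in $W(R')$. For $R'=D_4$ it is that of a regular
element of order $D$ in $\operatorname{Aut}(D_4)=W(F_4)$. Its Galois
conjugates span $\C R'$, so $R^0$ is the orthogonal complement of $R'$
in $R$. The group $W(F_4)$ permutes the three factors of $3A_1$ by
triality. The elements of order $4,8,12$ give the identity, a
transposition and a $3$-cycle.

\section{The non-regular case}\label{SNON}

\begin{proposition}
If $m$ is not regular, then $\Xi\not\subset\{\pm1\}$. Hence $\V'$ is
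not $\tau_+^2$-invariant.
\end{proposition}

\begin{proof}
Take a generic $v\in\fu_I$. It is regular, being a regular nilpotent
modulo $z$, and it is not semisimple. Let $v=v_s+v_n$ be its Jordan
decomposition in $\g_1(K)$, and let $L$ be the centralizer of $v_s$ in
$G$. Then $v_n\ne0$ is a principal nilpotent of $L$. The graded
Jacobson--Morozov theorem gives a $\vartheta$-fixed cocharacter
$\lambda$ of $L$ over $K$, for which $v_n$ has weight $2$. Its
centralizer in $L$ is a maximal torus $\T'$. We have
$v_n=\sum e_\beta$, summed over the simple roots $\beta$ of $L$, and
$\vartheta e_\beta=\zeta e_{\vartheta\beta}$.

\emph{There is a $\vartheta$-orbit $O$ of simple roots with
$m\nmid2|O|$.} Note that $m\ge3$, so a fixed simple root will do. If
$L=G$ or $R$ is of type $A$, then $\vartheta$ is inner on $[L,L]$ and
fixes all simple roots. In type $E$, use \eqref{TAB}: the orbits have
at most three elements, $m\ne3,6$, and for $m=4$ one of the three roots
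is fixed. In type $D$, the derived algebra of $L$ is
$\mathfrak{so}(\ker v_s)$ and the orbits have at most two elements.
Only $m=4$ needs attention. Then $n\equiv2\bmod4$ and
$\dim\ker v_s=4$. The image of $v_s$ is the sum of an even number of
regular representations of $\Z/4$. So $\zeta^\rho$ has determinant $1$
on $\ker v_s$, and $\vartheta$ fixes both simple roots.

Let $\mu$ be the sum of the coroots in $O$. Let $K'$ be its field of
definition, with uniformizer $\varpi$, and put
$a=\operatorname{Norm}_{K'/K}\mu(\varpi)\in\K$. As a loop, $a$ is
homotopic to the cocharacter $\mu$ taken at one point $y_0$. The
invariant form turns $\mu$ into a character of its own centralizer in
$\overline G$. Conjugating $\mu$ into $\T$ inside $G_0$ shows that
$\chi(a)^{-1}$ is the value of this character at $\zeta^\rho$.

On the normalizer of $(\T',O)$, this character agrees up to sign with
the determinant on $\bigoplus_{\beta\in O}\g_\beta$. Indeed, the two
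agree on $\T'$, and both take values $\pm1$ on the Tits group.
Therefore $\chi(a)^{-2}=\zeta^{2|O|}\ne1$.

It remains to show that $\chi(a)\in\Xi$. Consider the points of the
Bruhat--Tits building over $\C(\!(z)\!)$ whose pronilpotent radical
contains $v_s$. They form a convex $\theta$-stable set, which is
nonempty since $v_s$ is topologically nilpotent. As $\theta$ has finite
order, it fixes one of these points. It also preserves a Borel subgroup
of the corresponding reductive quotient \cite{St}. Thus $v_s\in\fn_x$
for some $x\in\F^\theta$.

For large $l$, both $\lambda(y^l)v=v_s+y^{2l}v_n$ and $a\lambda(y^l)v$
lie in $\fn_x$. So $\F_v^\theta$ contains $\lambda(y^{-l})x$ and
$a^{-1}\lambda(y^{-l})x$. Now apply Lemma \ref{POS} and Theorem
\ref{GEO}(ii).
\end{proof}

\section{The regular case}\label{SREG}

From now on $m$ is regular. Let $\fa^\circ\subset\fa$ be the set where
the discriminant has the least possible valuation. Let $\fu_x^\circ$
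be the set of convergent $v\in\fu_x$ with $\varphi(v)\in\fa^\circ$. If
it is nonempty, it contains the generic elements of $\fu_x$.

\begin{lemma}\label{HOM}
Let $x\in\F^\theta$ and $v_0,v_1\in\fu_x^\circ$. If $g_0\in\K$ and
$g_0v_0\in\cS(K)$, then there is $g_1\in\K$ with $g_1v_1\in\cS(K)$ and
$\chi(g_1)=\chi(g_0)$.
\end{lemma}

\begin{proof}
All but finitely many points of the complex line through $v_0,v_1$ lie
in $\fu_x^\circ$. Join $v_0$ to $v_1$ by a path $v_s$ through such
points. The valuation of the discriminant is constant on the path, so
all $v_s(y)$ are regular semisimple on a common small circle.

The pairs $(g,v)\in G_0\times\g_1$ with $gv\in\cS$ form a locally
trivial fibration over the regular semisimple part of $\g_1$. Indeed,
they are the fixed points of $\mu_m$ in a torsor under a family of
tori. By the covering homotopy property, $g_0$ deforms to a continuous
loop carrying $v_1(y)$ into $\cS$.

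This loop singles out a component of the transporter which is defined
over $K$. The component is a torsor under a $K$-torus $S$. It has a
$K$-point, since $K$ has cohomological dimension one. The homotopy
classes of continuous sections of $S$ are the Galois coinvariants of
$X_*(S)$, and they are represented by the norms of the elements
$\mu(\varpi)$. So the loop is homotopic to a $K$-point $g_1$ of the
transporter.
\end{proof}

For $c\in\fa^\circ$, let $C(c)$ be the centralizer of $v(c)$ in $\K$.

\begin{theorem}\label{REG}
i) The space $\E$ is finite dimensional and $\V'$ is irreducible.

ii) One has $\Xi=\chi(C(c))$ for every $c\in\fa^\circ$.

iii) One has $\Xi\subset\{\pm1\}$, and $\Xi=\{1\}$ for odd $m$.
\end{theorem}

\begin{proof}
Put $v=v(c)$.

i) The orbit $\hW\widehat\xi_0$ is finite. Also $\dim\F_v<\infty$ by
\cite{KL}, since $v$ is regular semisimple. So $\dim\E<\infty$ by
Theorem \ref{GEO}(i).

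Let $\mathcal U\supset Rad$ be a proper submodule of $\V$. It is an
ideal, so it vanishes at a point of the spectrum of $\V'$. This point
lifts to some $p\in\Sigma$. Write $p=p(u\hw I)$ with $u\in\K\cap I$ and
$u^{-1}v\in\fu^\circ_{\hw I}$. By Lemma \ref{HOM}, a generic
$v_1\in\fu_{\hw I}$ is carried into $\cS(K)$, and hence into $\fu_I$,
by some $g_1\in\K$. So $g_1^{-1}I\in\F_{v_1}^\theta$.

By Theorem \ref{GEO}(ii) and Lemma \ref{POS}, there is $H\in\HH$ such
that $f(\xi_0)=(Hf)(p)$ for all $f\in\V$. Thus $\mathcal U$ vanishes at
$\xi_0$, and $\mathcal U=Rad$.

ii) Take two points of $\Sigma$ with the same image in $\T$. They come
from points $gx,g'x\in\F_v^\theta$ with $g,g'\in\K$. Apply Lemma
\ref{HOM} to $v_0=g^{-1}v$ and $v_1=g'^{-1}v$. We get $g_1$ with
$g_1g'^{-1}\in C(c)$ and $\chi(g_1)=\chi(g)$. By Lemma \ref{POS},
$\Xi\subset\chi(C(c))$.

Conversely, let $a\in C(c)$ and let $v_1\in\fu_I$ be generic. Apply
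Lemma \ref{HOM} to $v_0=v$, once with $g_0=1$ and once with $g_0=a$.
The ratio of the two resulting elements is some $a_1\in\K$ centralizing
$v_1$, with $\chi(a_1)=\chi(a)$. Then $I$ and $a_1I$ lie in
$\F_{v_1}^\theta$, so $\chi(a)\in\Xi$ by Theorem \ref{GEO}(ii).

iii) Let $\iota$ be the product of $\Ad(-1)^\rho$ and the pinned
automorphism inducing $-w_0$. The map $-\iota$ preserves $\cS$ and
$\varphi$, so $\iota v=-v$ on $\cS$. Hence $\iota$ inverts the
centralizer of every regular semisimple element of $\cS$. It also
preserves $\rho$, and therefore $\chi$. So $\chi(a)=\chi(a^{-1})$ for
$a\in C(c)$. Finally, $\chi^m=1$.
\end{proof}

Together with Proposition \ref{CRIT} and Schur's lemma, this proves
parts (i) and (ii) of Theorem \ref{MAIN}. It also shows that
\emph{$\V'$ is perfect if and only if $\chi$ is trivial on $C(c)$}.

\section{The sign}\label{SSIGN}

Let $m$ be even. Unless stated otherwise, $c\in\fa$ is generic and
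$v=v(c)$. Lift $c(y)$ to a Puiseux series $\mathbf x(y)\in\fc$, with
monodromy $w\in W$. This identifies the centralizer of $v$ in $G$ with
$\T$, and $\vartheta$ with $w_m$. The argument for Theorem
\ref{REG}(iii) applies to every continuous loop in these centralizers,
so $\chi=\pm1$ on all such loops.

\begin{lemma}\label{ROOT}
Let $-1\in W$ and $m\equiv2\bmod4$. An element of $C(c)$ is represented
by a point $a\in\T^w$ with central square, and
$$
\chi(a)=(-1)^{E(a)},\qquad
E(a)=\sum_{\alpha>0,\ \alpha(a)=-1}\val\alpha(\mathbf x).
$$
\end{lemma}

\begin{proof}
The square of $a$ is central since $w_m^{m/2}=-1$. Replacing $\zeta$ by
$\zeta^{m/2}=-1$ does not change $\chi(a)$, so we can assume that
$m=2$.

The stabilizer $W_a$ is generated by the $s_\alpha$ with $\alpha(a)=1$
\cite{St}. Both sides of the formula make sense for every loop in
$\h^{reg}/W_a$, the right side through the winding number of
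$\prod\alpha$. They define characters of $H_1(\h^{reg}/W_a)$. Since
$\h/W_a$ is an affine space, it suffices to compare them on a meridian
around the hyperplane of a root $\alpha$.

Let $v_s+e'\in\cS$ lie over a generic point of this hyperplane. Include
$e'$ in a graded $\mathfrak{sl}_2$-triple $(e',h',f')$ centralizing
$v_s$. The map $G_0\times(\cS\cap\g_1)\to\g_1$ is a submersion, so we
can compute with the transversal curve $v_s+e'+\epsilon^2f'$.

If $\alpha(a)=1$, then $a$ is central in the centralizer of $v_s$. The
loop is constant and both sides are $1$. If $\alpha(a)=-1$, then
$\epsilon$ turns once along the meridian, and $a$ is a constant times
$$
\begin{pmatrix}0&i\epsilon^{-1}\\ i\epsilon&0\end{pmatrix}\in SL_2 .
$$
The class of this loop is $\pm h'$. After conjugation in $G_0$, this is
the coroot of a root of $\g_1$, which has odd height. So both sides are
$-1$.
\end{proof}

{\bf Type $A$.}
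The standard module is $U=K[x]/(f)$, where $v$ acts as $x$. Grade it by
the degree modulo $m$, so that $U=\bigoplus U_i$. The basis
$1,x,\dots,x^n$ differs from the standard one by a graded unipotent
matrix. The group $C(c)$ consists of the classes of the homogeneous
units $a\in U$ with $\val\det a=0$. If $a$ has degree $j$ and $\mu_i$ is
the valuation of the determinant of $a:U_{i-j}\to U_i$, then
$\chi(a)=\zeta^{-\sum i\mu_i}$.

Let $m\mid n+1$. Then $f=g(x^m)$ and
$A:=\val g(0)=\lfloor(n+1)r\rfloor+1$. Write $a=x^j\psi(x^m)$ with
$0\le j<m$. The valuation $l$ of the norm of $\psi\in K[u]/(g)$ can be
any integer. We have $\mu_i=l+A$ for $0\le i<j$, and $\mu_i=l$
otherwise. The condition on the determinant is $ml+jA=0$, and then
$$
\chi(a)=\zeta^{-ml(m-j)/2}=(-1)^{lj}.
$$
A solution with odd $l$ and $j$ exists if and only if $A/m$ is odd.

Let $m\mid n$. Then $f=xg(x^m)$. Let $a$ act on the image of $v$ as
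$\psi(x^m)$ with $l=1$, and on $\ker v\subset U_0$ as $y^{-m}$. Then
$\chi(a)=\zeta^{-m(m-1)/2}=-1$.

\medskip
{\bf Type $D$.}
Let $U=\bigoplus U_i$ be the vector representation, where $\zeta^\rho$
acts on $U_i$ by $\zeta^i$. The characteristic polynomial of $v$ is
$f=x^{2n-m\ell}g(u)$, where $u=x^m$. The Newton polygon of $g$ is the
one in Section 2; for $m\mid n$ the constant term is, up to sign, the
square of the Pfaffian. By genericity, the irreducible factors $g_i$
correspond to the primitive segments, and
$$
\val g_i(0)=A_i,\qquad \val\operatorname{Res}(g_i,g/g_i)=B_i,\qquad
\val\operatorname{disc}g=\delta .
$$
An element of $C(c)$ is represented by some $a\in SO(U)(K)$ which lifts
to the spin group, commutes with $v$, and satisfies
$\vartheta a=\pm a$. On the image of $v$ it is a function of $x$, with
$a(x)a(-x)=1$ and $a(\zeta x)=\pm a(x)$.

\emph{The case $\vartheta a=a$.} Here $a=-1$ on the factors $g_i$ with
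$i$ in some set $J$, and $a=1$ on the others. Assume first that $a=1$
on $\ker v$. Let $\sigma_0,\sigma_1\in\Z/2$ be the valuations of the
spinor norms of $a$ on $U_0$ and $U_{m/2}$. On the other $U_i$ the
determinant of $a$ is constant. Hence $a$ lifts to the spin group if
and only if $\sigma_0=\sigma_1$, and then $\chi(a)=(-1)^{\sigma_1}$.

Let $\varepsilon\in U$ be the lowest weight vector. Then
$(v^j\varepsilon,\varepsilon)$ vanishes for odd $j$ and for $j<2n-2$,
and it is a nonzero constant for $j=2n-2$. So
$((x-v)^{-1}\varepsilon,\varepsilon)$ is a constant multiple of
$x/f(x)$. Taking residues, we identify the parts of $U_0$ and $U_{m/2}$
in the image of $v$ with $K[u]/(g)$, carrying the forms
$\operatorname{Tr}(u^{\ell-1}\psi^2/g')$ and
$\operatorname{Tr}(u^{\ell}\psi^2/g')$ respectively. The spinor norm of
an involution is the discriminant of its $(-1)$-eigenspace. With
$A_J=\sum_{i\in J}A_i$ and $B_J=\sum_{i\in J}B_i$, this gives
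$$
\sigma_0=B_J+(\ell-1)A_J,\qquad \sigma_1=B_J+\ell A_J .
$$

If $m\mid n-1$, then $\ell$ is even and $\ker v$ is a plane in $U_0$.
Its rotations have spinor norms of both parities. So every $J$ occurs,
with $\chi(a)=(-1)^{B_J}$. This gives (a).

If $m\nmid n-1$, then $\ker v$ is zero or the sum of a line in $U_0$ and
a line in $U_{m/2}$. Replacing $a$ by $-a$ if needed, we have $a=1$ on
$\ker v$. The sets $J$ that occur are those with even $A_J$, and
$\chi(a)=(-1)^{B_J}$. This gives (b).

\emph{The case $\vartheta a=-a$.} This requires
$\dim U_0=\dim U_{m/2}$, that is, $m\nmid n-1$. We have
$a(x)^2=(-1)^{m/2}$, so $x^{m/2}/a(x)$ is, up to a constant, a square
root of $u$ in $K[u]/(g)$. Thus such elements of $SO(U)(K)$ correspond
to factorizations $g(s^2)=\pm\psi(s)\psi(-s)$, which exist if and only
if all $A_i$ are even. If $\ker v\neq0$, it is then a split plane, on
which $a$ has eigenvalues $\pm i$. When all $A_i$ are even, so are all
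$B_i$. The previous case then contributes nothing, and it suffices to
test one factorization.

Extend $\chi$ to loops in $SO(U)$ by the same formula, with
$\mu\in\Z^n$. The component of $a$ is represented by a Weyl group
element which changes $\rho$ by $\frac m2(1,\dots,1)$ modulo $m\Z^n$.
So the relation $\iota a=a^{-1}$ now gives
$\chi(a)^2=(-1)^{\sum\mu_i}$. Hence $a$ lifts to the spin group exactly
when $\chi(a)=\pm1$, and we must decide when $\chi(a)=-1$. For the
roots $s_i$ of $\psi$, we have
$$
\val\prod_{i<j}(s_i+s_j)=\delta/4\in\Z,\qquad \val\prod_i s_i=A/2 .
$$

Let $m\equiv2\bmod4$. Then $n$ is even. Also $\chi(a)^4=\chi(a)^m=1$,
so $a$ lifts and Lemma \ref{ROOT} applies. The roots with
$\alpha(a)=-1$ are, up to sign, the sums of two weights on which
$a=i$. These weights are the zeros of $\psi(x^{m/2})$, together with
one zero weight if $\ell$ is odd. Therefore
$$
4E(a)=\tfrac m2\,\delta+\bigl(\tfrac m2-(-1)^\ell\bigr)A,
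$$
which gives (c).

Let $4\mid m$. Regard $a$ as a function of a monic complex polynomial
$\psi$, outside the hypersurfaces $s_i=s_j$, $s_i=-s_j$ and $s_i=0$. We
evaluate $\chi$ on their meridians.
\begin{itemize}
\item The function $a$ extends across the first hypersurface, so there
$\chi=1$.
\item On the second meridian, replace $s_j$ by $-s_j$. This turns it
into a loop across which $a$ extends, and multiplies $a$ by an element
of the previous case with $A_J=0$ and $B_J=1$. So $\chi=-1$.
\item Along the third meridian, the zeros of $x^m-s_i^2$ are multiplied
by $\ee(2/m)$. This reverses the orientation of the
$(-1)$-eigenspace of $a$. So $a$ does not lift, and $\chi=\pm i$.
\end{itemize}
Hence $\chi(a)=(-1)^{\delta/4}(\pm i)^{A/2}$. This equals $-1$ if and
only if $\delta+A\in4+8\Z$. The condition forces $4\mid A$, so it is
equivalent to (c).

\medskip
{\bf Root valuations in type $E$.}
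Put $D=\operatorname{lcm}(m,d)$. For $m\mid d_i$ we have
$\lfloor d_ir\rfloor+1=\lceil d_i\varkappa\rceil$. So
$y^{-\varkappa}\mathbf x(y)$ defines a generic $\mu_d$-equivariant arc
in $(\h/W)^{\mu_m}$, with parameter $y^{1/d}$. It starts at a generic
point of $(\h/W)^{\mu_D}$. The system $R^0$ of this point is empty for
regular $D$, and is given by \eqref{TAB} otherwise.

The roots outside $R^0$ have valuation $\varkappa$. The map
$\h/W(R^0)\to\h/W$ is \'etale at the starting point, which gives the
following rule for the other roots.
\begin{itemize}
\item[$(*)$] Let $f$ be a basic invariant of $R^0$ of degree $l$, not
identically zero on $\fc$, with $f\circ w=\ee(\lambda)f$. Then
$\val f(\mathbf x)$ is the least element of $\lambda+\Z$ exceeding
$l\varkappa$, and the leading coefficient is generic.
\end{itemize}

\medskip
{\bf Type $E_6$.}
Here $D$ is always regular. Replacing $a$ by $a^3$, we can assume that
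$a$ takes values in $\T^{w_m}$. For $m=6,12$ this group has order $3$,
so $\chi=1$.

For $m=2,4,8$, we first check that $\chi$ is trivial on the loops in
one fiber, that is, on $Q^{w_m}$. For $m=2,4$, this character is
invariant under the monodromy group $Z_W(w_m)$. That group contains an
element of order $3$ without fixed vectors, so the character is
trivial. For $m=8$, the fixed space of $w_8$ is a line. The
$27$-dimensional module restricts to the principal $SL_2$ with
dimensions $17,9,1$, so $\zeta^\rho$ has trace $1-1+1=1$ on it. Hence
$w_8$ fixes exactly one weight $\omega$, and $\zeta^\rho$ acts
trivially on its weight line. As $3\omega$ generates $Q^{w_8}$, the
character is again trivial.

For $m=4,8$, the lattice $(1-w_m)P$ is the root lattice of $D_4$ or
$D_5$, which is saturated in $P$. So $\T^{w_m}$ is connected and
$\chi=1$.

For $m=2$, the roots lying in $\fc$ form a system $D_4$. The component
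group of $\T^{w_2}$ is dual to $Q(D_4)/2P(D_4)\cong(\Z/2)^2$. On a
non-neutral component, eight positive roots of $D_4$ equal $-1$ and
four equal $1$. A root outside $D_4$ takes the value $1$ somewhere on
this component, so its meridian lifts to a constant loop. In
particular, the stabilizer of the component in $Z_W(w_2)=W(F_4)$
contains all short reflections. It has index $3$ and is the reflection
group $W(B_4)$.

The proof of Lemma \ref{ROOT} now applies, with the sum taken over the
roots of $D_4$. It gives $\chi=(-1)^{8\varkappa}$ on every $w$-stable
non-neutral component. This is $-1$ only for $d=8$. In that case $w$
has order $8$, so it does preserve one of the three components.

\medskip
{\bf Types $E_7$ and $E_8$.}
Let $R=E_8$ and let $D$ be regular. We can choose $c\in\fa^\circ$
homogeneous, so that $v=y^\varkappa\Ad(y^{-\varkappa\rho})v^0$ for a
constant $v^0$. The group $\T^{w_m}$ is finite. Hence
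$a=y^{-\varkappa\rho}a^0y^{\varkappa\rho}$ for a constant $a^0$
commuting with $\ee(1/D)^\rho$. The centralizer of this element is
connected, so $a$ is contractible in $G_0$ and $\chi=1$. If $D$ is not
regular, then $m=2$ or $m=6$, and $\T^{w_6}$ is trivial.

In all the remaining cases Lemma \ref{ROOT} applies. Write $a=(-1)^\nu$
with $\nu\in P/2Q$. The conditions on $\nu$ are that $w$ fixes it
modulo $2Q$ and $w_m$ fixes it modulo $2P$. Let $M$ be the number of
positive roots with odd $(\alpha,\nu)$. For $E_8$ it is $0,56$ or $64$.
For $E_7$ it is $0$ or $32$ if $\nu\in Q$. Otherwise it is $27$ or
$35$, as the centralizer of $a$ is of type $E_6$ or $A_7$.

\emph{The case $R^0=\emptyset$ in $E_7$.} Here $E(a)=M\varkappa$ and
$4\nmid d$. This is odd if and only if $\varkappa$ is odd and
$\nu\notin Q$. For odd $\varkappa$, the elements $w$ and $w_m^2$
generate a group of odd order. It fixes a class in
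$(P\setminus Q)/2Q$, so such a $\nu$ exists. This gives (a).

\emph{The case $R^0=A_2$.} Here $m=2$ and $\varkappa=j/(2b)$, with $b=5$
for $E_7$ and $b=9$ for $E_8$. In $(*)$, the quadratic invariant has
$\lambda=0$ and the cubic one has $\lambda=j/2$. So the roots of $R^0$
have valuation $\varkappa+\epsilon$, where
$$
\epsilon=\min\Bigl(\tfrac12\bigl\{-\tfrac jb\bigr\},\
\tfrac13\bigl\{\tfrac{j(b-3)}{2b}\bigr\}\Bigr)
$$
and the braces denote fractional parts. Thus $E(a)$ is $M\varkappa$ or
$M\varkappa+2\epsilon$.

If $j\equiv-1\bmod b$, then $2\epsilon=1/b$ and the quadratic invariant
dominates. So $w$ preserves a root $\beta\in R^0$ up to sign, and
$\nu=\beta$ has odd $E(a)$. This gives (c) for $E_7$, and
$\varkappa\in\frac49+\frac12\Z$ for $E_8$.

For all other $j$ the number $2\epsilon$ is even. Then there is no
exception for $E_8$. For $E_7$ we get (a) again: if $\varkappa$ is odd,
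all root valuations have odd denominators, so $w$ has odd order.

\emph{The case $R^0=\{\pm\beta\}$ in $E_8$.} Here $\varkappa=j/14$ and
$\val\beta=\varkappa+\epsilon$, with $\epsilon=\frac12\{-j/7\}$. The
number $E(a)$ is odd if and only if $\epsilon$ and $(\beta,\nu)$ are
odd. The first condition means that $j\equiv1,5\bmod7$. Then
$w^7=\pm1$, so $w$ acts on $Q/2Q$ with odd order and fixes some $\nu$
with odd $(\beta,\nu)$. This completes $E_8$.

\emph{The case $R^0=\{\pm\beta_1,\pm\beta_2,\pm\beta_3\}$ in $E_7$.}
Write $\nu=\nu'+\frac12\sum n_i\beta_i$ with $\nu'\in P(D_4)$. Then
$\nu'\in Q(D_4)$ if and only if the $n_i$ have the same parity, and
$\nu\in Q$ if and only if $\sum n_i$ is even.

Some power $w'$ of $w$ acts on $P(D_4)$ with square $-1$. If
$(w-1)\nu\in2Q$, then $\nu'\in(1+w')P(D_4)\subset Q(D_4)$. If the $n_i$
are all even, then $E(a)=M\varkappa$ is even. So it suffices to test
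one $\nu$ with odd $n_i$, if there is one.

Put $\eta=\sum\val\beta_i^2$. Its parity is that of the number of sign
changes made by $w$ in the $\beta_i$. For odd $n_i$, the condition
$(w-1)\nu\in2Q$ forces $\eta$ to be even, and
$$
E(a)=(M-3)\varkappa+\eta/2 .
$$
For $m=2$, rule $(*)$ shows that $\val\beta_i^2$ is the least element
of $\frac1l\Z$ exceeding $2\varkappa$, where $l$ is the length of the
$w$-orbit of $\beta_i^2$. For $m=6$, only one eigencombination of the
$\beta_i^2$ is nonzero on $\fc$. It has $\lambda=8\varkappa$, so
$\val\beta_i^2=2\varkappa+\frac12$. We obtain the following table, in
which $j$ is odd.
$$
\begin{array}{c|c|c|c|c|c}
m&\varkappa&\eta&\eta\text{ is even for}&M&E(a)\\ \hline
2&j/4&3(j+1)/2&j\equiv3\ (4)&27&6j+3(j+1)/4\\
2&j/12,\ 3\nmid j&(j+1)/2&j\equiv3\ (4)&27&2j+(j+1)/4\\
6&j/12&(j+3)/2&j\equiv1\ (4)&27&2j+(j+3)/4\\
2&j/8&\lceil j/4\rceil+(j+1)/2&j\equiv7\ (8)&27&3j+3(j+1)/8\\
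 & & &j\equiv1\ (8)&35&4j+(3j+5)/8
\end{array}
$$

In each row a suitable $\nu$ exists. In the first four rows, $w$ and
$w_m^2$ fix a vector $\frac12\sum\pm\beta_i$, which is minuscule. In
the last row, $w$ has characteristic polynomial $(x^8-1)/(x-1)$. So it
is a Coxeter element of $A_7\subset E_7$ \cite{GP}, and it fixes the
center of that subgroup.

The five values of $E(a)$ are odd exactly for $j\equiv3,3,1\bmod8$ and
$j\equiv-1,1\bmod16$, respectively. This gives (b), (d) and (e), and
completes the proof of Theorem \ref{MAIN}. \qed

\section{Two examples}

{\bf A non-semisimple series.}
Let $k$ be an integer with $-N/h\le k<0$. Then $\V'$ is perfect by
Theorem \ref{MAIN}(ii), and $\fa$ consists of all holomorphic arcs in
$\h/W$. So a generic $v\in\fu_I$ is $\K$-conjugate to an element of
$z^{|k|}\h[[z^N]]$, and the Springer fiber of that element contains all
the points $\hw I$. By Theorem \ref{GEO}, the $X$-spectrum of $\V'$ is
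the whole group $P/NQ$.

This spectrum contains the identity of $\T$. Since $t\ne1$, evaluation
there composed with $T_1$ is a distribution of order one. Hence $\V'$
is not $X$-semisimple. These modules extend the series $V_{2N+4|k|}$ to
all types $A,D,E$. For $A_1$ we get $2N$ distinct weights, in agreement
with the $2N-4|k|$ simple weights and $4|k|$ Jordan blocks found in
\cite{C3}.

\medskip
{\bf Half-integral $k$ for $E_8$.}
By Theorem \ref{MAIN}(iii), a perfect representation exists unless
$$
\frac kN\ \in\ \Bigl[\frac1{15},\frac1{14}\Bigr)\cup
\Bigl[\frac7{20},\frac5{14}\Bigr)\cup
\Bigl[\frac{13}{30},\frac49\Bigr)\quad\bmod\ \frac12\Z .
$$
For $k=-1/2$ this excludes only $N=8$. In that case $\V'$ is irreducible
and carries a projective action of $\Gamma(2)$, but its radical in $\V$
is not $\tau_-$-invariant.

\begin{thebibliography}{RLYG}

\bibitem[C1]{C1} I.~Cherednik,
\emph{Nonsymmetric Macdonald polynomials},
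IMRN 10 (1995), 483--515.

\bibitem[C2]{C2} I.~Cherednik,
\emph{Double affine Hecke algebras and difference Fourier transforms},
Invent. Math. 152 (2003), 213--303.

\bibitem[C3]{C3} I.~Cherednik,
\emph{Irreducibility of perfect representations of double affine Hecke
algebras}, arXiv:math/0406317.

\bibitem[CO]{CO} I.~Cherednik and V.~Ostrik,
\emph{From double Hecke algebra to Fourier transform},
Selecta Math. 9 (2003); arXiv:math/0111130.

\bibitem[E]{E} P.~Etingof,
\emph{Supports of irreducible spherical representations of rational
Cherednik algebras of finite Coxeter groups}, with an appendix by
S.~Griffeth, Adv. Math. 229 (2012); arXiv:0911.3208.

\bibitem[F]{F} W.~Fulton,
\emph{Intersection theory}, Springer (1984).

\bibitem[GP]{GP} M.~Geck and G.~Pfeiffer,
\emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras},
Oxford University Press (2000).

\bibitem[KL]{KL} D.~Kazhdan and G.~Lusztig,
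\emph{Fixed point varieties on affine flag manifolds},
Israel J. Math. 62 (1988), 129--168.

\bibitem[Ki]{Ki} A.~Kirillov, Jr.,
\emph{On an inner product in modular tensor categories},
J. Amer. Math. Soc. 9 (1996), 1135--1169.

\bibitem[Ko]{Ko} B.~Kostant,
\emph{Lie group representations on polynomial rings},
Amer. J. Math. 85 (1963), 327--404.

\bibitem[Ku]{Ku} S.~Kumar,
\emph{Kac--Moody groups, their flag varieties and representation
theory}, Birkh\"auser (2002).

\bibitem[OY]{OY} A.~Oblomkov and Z.~Yun,
\emph{Geometric representations of graded and rational Cherednik
algebras}, Adv. Math. 292 (2016); arXiv:1407.5685.

\bibitem[P]{P} D.~Panyushev,
\emph{On invariant theory of $\theta$-groups},
J. Algebra 283 (2005); arXiv:math/0307248.

\bibitem[RLYG]{RLYG} M.~Reeder, P.~Levy, J.-K.~Yu and B.~Gross,
\emph{Gradings of positive rank on simple Lie algebras},
Transform. Groups 17 (2012); arXiv:1307.5765.

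\bibitem[Sp]{Sp} T.~A.~Springer,
\emph{Regular elements of finite reflection groups},
Invent. Math. 25 (1974), 159--198.

\bibitem[St]{St} R.~Steinberg,
\emph{Endomorphisms of linear algebraic groups},
Mem. Amer. Math. Soc. 80 (1968).

\bibitem[V]{V} E.~Vasserot,
\emph{Induced and simple modules of double affine Hecke algebras},
Duke Math. J. 126 (2005); arXiv:math/0207127.

\bibitem[VV]{VV} M.~Varagnolo and E.~Vasserot,
\emph{Finite dimensional representations of DAHA and affine Springer
fibers: the spherical case}, Duke Math. J. 147 (2009);
arXiv:0705.2691.

\end{thebibliography}

\end{document}
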